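\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Interval translation maps without physical measures]
{Interval translation maps with no physical measure and with the largest possible complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $d\ge3$ there is an interval translation map of $d$ intervals whose time averages diverge at Lebesgue almost every point. The number of its itineraries of length $n$ has order $n^{d-1}$, which is the largest order possible. Both facts follow from two theorems on the infinite type maps of Bruin and Troubetzkoy and their extension to $d$ intervals. Such a map has a physical measure if and only if it is uniquely ergodic. Its complexity has order $n^{d-1}$ if and only if it has $d-1$ ergodic measures, and this happens if and only if an explicit series in its induction digits converges.
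\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Interval translation maps}

Let $0=\beta_0<\dots<\beta_d=1$ and $\Delta_i=[\beta_{i-1},\beta_i)$. A map $T$ of $[0,1)$ into itself is an \emph{interval translation map} (ITM) of $d$ intervals if $Tx=x+\gamma_i$ on each $\Delta_i$. The images of the $\Delta_i$ may overlap. These maps were introduced by Boshernitzan and Kornfeld \cite{BK}. The sets $T^n[0,1)$ decrease to the \emph{attractor} of $T$. The map has \emph{finite type} if they stabilize, and \emph{infinite type} otherwise.

Most work on infinite type maps concerns the dynamics on the attractor; see for example \cite{BT,Bruin,BR,HS}. But a point chosen at random in the interval need never reach the attractor. We consider two questions about the orbits of the whole interval.

The first is whether almost every orbit has time averages. A probability measure $\nu$ on $[0,1]$ is \emph{physical} if the empirical measures $\frac1N\sum_{t<N}\delta_{T^tx}$ converge weakly to $\nu$ for a set of $x$ of positive Lebesgue measure. Following Ruelle \cite{Ruelle}, a point is \emph{historic} if its empirical measures do not converge. A finite type map is eventually an interval exchange, so by Birkhoff's theorem its historic points form a null set. For infinite type this argument is not available. Bruin and Troubetzkoy \cite{BT} found infinite type maps with two ergodic measures, and Bruin \cite{Bruin} found maps of $d$ intervals with $d-1$ of them. To our knowledge it has not been determined what Lebesgue typical orbits do in that situation. For infinitely renormalizable Lorenz maps, examples without a physical measure were built by Martens and Winckler \cite{MW}.

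The second question concerns the \emph{complexity} $p(n)$. This is the number of words $i_0\dots i_{n-1}$ for which some $x\in[0,1)$ satisfies $T^tx\in\Delta_{i_t}$ for all $t<n$. It grows at most linearly for interval exchanges and at most polynomially for ITMs \cite{BK}. The question whether it is always linear is usually attributed to Boshernitzan. Cassaigne and Nicolas \cite{CN} obtained a linear bound for the words that code the attractors of the Bruin--Troubetzkoy maps.

We answer the first question in the negative, and we find the exact maximal order of growth in the second.

\begin{theorem}\label{t:main}
Every ITM of $d$ intervals satisfies $p(n)=O(n^{d-1})$. For every $d\ge3$ there is an ITM of $d$ intervals with both of the following properties.
\begin{enumerate}
\item Lebesgue almost every point is historic. In particular, there is no physical measure.
\item There is $c>0$ such that $p(n)\ge c\,n^{d-1}$ for all $n$.
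\end{enumerate}
\end{theorem}

\begin{remark}
Throughout, $p(n)$ counts the itineraries of all points of the interval. We make no claim about the complexity of the attractor alone.
\end{remark}

\subsection{Complexity and invariant measures}

Write $S_N\varphi=\sum_{t<N}\varphi\circ T^t$. For a word $w$, let $[w]\in\Z^d$ be the vector that counts its letters. A point with itinerary $w$ is displaced by $\langle[w],\gamma\rangle$, where $\gamma=(\gamma_i)$. For a measure $\nu$, put $\fr(\nu)=(\nu(\Delta_i))_i$. Invariant measures are always probability measures.

\begin{lemma}\label{l:limit}
Suppose that $T$ has no periodic points. Let $\nu$ be a weak limit of the empirical measures of orbit segments whose lengths tend to infinity. Then $\nu$ is invariant, and the letter frequencies of these segments tend to $\fr(\nu)$.
\end{lemma}

\begin{proof}
Fix $N$. The displacements $T^tx-x$ with $1\le t\le N$ take finitely many values, none of them zero. Hence an orbit visits a short enough interval at most once in any $N$ consecutive steps. So $\nu$ has no atoms. The indicators of the $\Delta_i$, and the functions $\varphi\circ T$ with $\varphi$ continuous, are therefore continuous $\nu$-almost everywhere. Both claims follow.
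\end{proof}

In particular, an ITM without periodic points is uniquely ergodic if and only if $S_N\varphi/N$ converges uniformly to a constant for every $\varphi\in C[0,1]$.

The next proposition refines the counting argument of \cite{BK}.

\begin{proposition}\label{p:upper}
Every ITM of $d$ intervals satisfies $p(n)=O(n^{d-1})$. If $d\ge3$ and there are fewer than $d-1$ ergodic measures, then $p(n)=o(n^{d-1})$.
\end{proposition}

\begin{proof}
The points with a given itinerary of length $n$ form a half-open interval. Its left end $x$ satisfies $T^tx=\beta_i$ for some $t<n$ and $i<d$. Hence $x=\beta_i-\langle[w],\gamma\rangle$ for an itinerary $w$ of length less than $n$. It is therefore enough to count the numbers $\langle[w],\gamma\rangle$, all of which lie in $(-1,1)$.

We may assume $\gamma\ne0$. Let $\theta_1,\dots,\theta_r$ be a basis of the group generated by the $\gamma_i$. Each of our numbers is $\sum c_i\theta_i$ with integers $c_i=O(n)$. Once $c_1,\dots,c_{r-1}$ are given, there are $O(1)$ choices for $c_r$. So $p(n)=O(n^{r-1})$. This proves the first claim, and also the second when $r<d$.

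If $r=d$, there are no periodic points. Let $V$ be the span of the vectors $\fr(\nu)$ with $\nu$ invariant. Then $V\perp\gamma$, because $\int(Tx-x)\,d\nu=0$. By hypothesis $\dim V\le d-2$. Choose a unit vector $\xi$ orthogonal to $V$ and to $\gamma$. Lemma~\ref{l:limit} gives $\langle[w],\xi\rangle=o(n)$, uniformly over itineraries of length less than $n$. So the vectors $[w]$ lie in a box with one side $O(1)$, one side $o(n)$, and $d-2$ sides $O(n)$. Such a box contains $o(n^{d-1})$ lattice points.
\end{proof}

\subsection{Bruin maps}

From now on $d=m+1$ with $m\ge2$. It is convenient to reflect the interval and work on $(0,1]$. Let
\[
1=\alpha_0>\alpha_1>\alpha_2>\dots>0
\]
be an infinite sequence such that, for some integers $k_j\ge1$,
\begin{equation}\label{e:rec}
\alpha_{j-1}=k_j\alpha_j+\alpha_{j+m-1}-\alpha_{j+m}\qquad(j\ge1).
\end{equation}
Put $I_j=(\alpha_j,\alpha_{j-1}]$ and $J_n=(0,\alpha_n]$. The associated \emph{Bruin map} is
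\[
Ty=\begin{cases}
y-\alpha_i & \text{if } y\in I_i,\ 1\le i\le m\quad(\text{letter } i),\\
y+1-\alpha_m & \text{if } y\in J_m\quad(\text{letter } 0).
\end{cases}
\]
These are the nondegenerate infinite type maps of \cite{BT} for $d=3$ and of \cite{Bruin} in general; see also \cite{HS}. The $k_j$ are their \emph{induction digits}.

By \eqref{e:rec} we have $k_j\alpha_j<\alpha_{j-1}<(k_j+1)\alpha_j$ and
\[
|I_j|=(k_j-1)\alpha_j+|I_{j+m}|.
\]
Since $0<|I_j|\to0$, each residue class modulo $m$ contains infinitely many $j$ with $k_j\ge2$. For these $j$ we have $\alpha_j<|I_j|$, so $\alpha_j\to0$.

Define words by $R_0=0$, $W_i=i$ for $1\le i\le m$, and
\begin{equation}\label{e:words}
R_j=R_{j-1}W_j^{k_j-1},\qquad W_{j+m}=R_{j-1}W_j^{k_j}=R_jW_j\qquad(j\ge1).
\end{equation}
Their lengths $q_j=|R_j|$ and $h_j=|W_j|$ satisfy
\begin{equation}\label{e:lengths}
h_{j+m}=q_{j-1}+k_jh_j=q_j+h_j .
\end{equation}
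By induction both sequences are nondecreasing, and they tend to infinity. If $k_j\ge2$, then $h_j\le q_j$.

A \emph{$W_j$-segment} is an orbit segment of length $h_j$ that starts in $I_j$. An \emph{$R_n$-segment} is one of length $q_n$ that starts in $J_{n+m}$. The following lemma is the first return induction of \cite{BT,Bruin}, written without rescaling.

\begin{lemma}\label{l:induction}
\begin{enumerate}
\item A $W_j$-segment has itinerary $W_j$ and takes $y$ to $y-\alpha_j$. An $R_n$-segment has itinerary $R_n$ and takes $y$ to $y+\alpha_n-\alpha_{n+m}$.
\item The segments split into shorter segments as in \eqref{e:words}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R_0,W_1,\dots,W_m$ this is the definition of $T$. Assume it for $R_{j-1}$ and $W_j$, and let $y\in J_{j+m-1}$. By \eqref{e:rec}, the $R_{j-1}$-segment takes $y$ to
\[
(y-\alpha_{j+m})+k_j\alpha_j\in J_{j-1},\qquad\text{where } |y-\alpha_{j+m}|<\alpha_j .
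\]
From there, $W_j$-segments subtract $\alpha_j$ until the point enters $J_j$. This takes $k_j$ segments if $y\in I_{j+m}$, and $k_j-1$ segments if $y\in J_{j+m}$.
\end{proof}

Every $y\in(0,1]$ has an Ostrowski type expansion, defined by
\begin{equation}\label{e:digits}
y_0=y,\qquad y_{j-1}=e_j\alpha_j+y_j,\qquad y_j\in J_j,\qquad e_j\in\{0,\dots,k_j\}.
\end{equation}
By Lemma~\ref{l:induction}, the orbit of $y$ passes through all the $y_j$, and its itinerary is $W_1^{e_1}W_2^{e_2}\cdots$. Since $0<y_j\to0$, there are no periodic points.

Call the segments of types $R_n,W_{n+1},\dots,W_{n+m}$ the \emph{segments of level $n$}. They start and end in $J_n$, and one of them starts at each point of $J_n$. So for fixed $n$, \emph{every orbit consists of an initial piece of bounded length followed by segments of level $n$}. Two segments of level $n$ of the same type stay within distance $\alpha_n$ of each other.

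The next two theorems apply to all Bruin maps.

\begin{theorem}\label{t:dichotomy}
Let $T$ be a Bruin map and $\varphi\in C[0,1]$ a real function. Then $S_N\varphi/N$ either converges uniformly to a constant or diverges at Lebesgue almost every point. Consequently, either $T$ is uniquely ergodic and all orbits equidistribute, or almost every point is historic.
\end{theorem}

Put $H_1=\dots=H_m=1$ and $H_{j+m}=k_jH_j$, so that $H_j=k_{j-m}k_{j-2m}\cdots$.

\begin{theorem}\label{t:criterion}
For a Bruin map of $d=m+1$ intervals, the following are equivalent:
\begin{itemize}
\item[(i)] $\sum_jH_j/H_{j+1}<\infty$;
\item[(ii)] there is $c>0$ with $p(n)\ge c\,n^m$ for all $n$;
\item[(iii)] $\limsup p(n)/n^m>0$;
\item[(iv)] $T$ has at least $m$ ergodic measures.
\end{itemize}
\end{theorem}

For three intervals, \cite{BT} gives sufficient conditions for unique ergodicity and for its failure. For instance, it fails when the digits grow exponentially. The two theorems above give an exact criterion.

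\begin{corollary}
For a Bruin map of three intervals, the existence of a physical measure, unique ergodicity, and the estimate $p(n)=o(n^2)$ are each equivalent to
\[
\sum_j\frac{k_{j-2}\,k_{j-4}\cdots}{k_{j-1}\,k_{j-3}\cdots}=\infty .
\]
\end{corollary}

\section{Proof of Theorem~\ref{t:dichotomy}}

Let $\omega$ be the modulus of continuity of $\varphi$. Since orbits decompose into segments of level $n$, the following condition implies that $S_N\varphi/N$ converges uniformly to a constant.
\begin{itemize}
\item[($*$)] For every $\eps>0$ there is $n$ such that the averages of $\varphi$ over all segments of level $n$ lie in one interval of length $\eps$.
\end{itemize}
We distinguish two cases according to the runs of the digit $1$.

\subsection{Case A. Arbitrarily long runs of ones}

Here we prove ($*$) for every $\varphi$, so that $T$ is uniquely ergodic.

There are pairs $s,t$, both arbitrarily large, with $k_s\ge2$ and $k_{s+1}=\dots=k_{s+tm}=1$. For $n=s+tm$, formula \eqref{e:words} gives
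\[
R_n=R_s,\qquad W_{n+i}=R_s^{\,t}\,W_{s+i}\quad(1\le i\le m).
\]
Moreover $h_{s+i}\le h_{s+m}\le2q_s$. Hence the average of $\varphi$ over any segment of level $n$ is within $\omega(\alpha_s)+4\|\varphi\|_\infty/t$ of its average over one fixed $R_s$-segment. This proves ($*$).

\subsection{Case B. Bounded runs of ones}

Now there is $B$ such that any $B$ consecutive indices include one with $k_j\ge2$. In this subsection, $C$ denotes various constants that depend only on $m$ and $B$. We have
\begin{equation}\label{e:growth}
\sum_{i\le j}h_i\le Ch_j,\qquad h_{n+m}\le(B+1)q_n\quad(n\ge B).
\end{equation}
Indeed, $k_s\ge2$ implies $h_{s+m}\ge2h_s$. So $h_{j+m+B}\ge2h_j$, which gives the first bound. For the second, take $s\in(n-B,n]$ with $k_s\ge2$. Then $h_s\le q_n$, and $h_{j+1}\le h_{j+m}\le h_j+q_n$ for $j\le n$. Thus $h_n\le Bq_n$, and \eqref{e:lengths} applies.

A \emph{cylinder} of rank $n$ is a nonempty set on which the digits $e_1,\dots,e_n$ of \eqref{e:digits} are prescribed. By induction on $n$, it is an interval, and $y\mapsto y_n$ translates it onto some $(0,L]\subset J_n$. The key point is that large digits have a definite probability inside every cylinder.

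\begin{lemma}\label{l:large}
Let $Z$ be a cylinder. For all large $j$,
\[
\Leb\Big\{y\in Z:\ e_j\ge\frac{k_j-1}2\Big\}\ge\frac{\Leb Z}{4B+2}.
\]
\end{lemma}

\begin{proof}
Let $n$ be the rank of $Z$. For $j\ge n$, let $f_j$ be the density of the image of $\Leb|_Z$ under $y\mapsto y_j$, extended by zero to $(0,\infty)$. Thus
\[
f_n=\mathbf 1_{(0,L]},\qquad f_j(y)=\sum_{e\ge0}f_{j-1}(y+e\alpha_j)\quad(y\in J_j).
\]
Every $f_j$ is nonincreasing. Let $a_j=f_j(\alpha_j)$ be its minimum on $J_j$, and let $b_j$ be its supremum. Since $a_j=\sum_{e\ge1}f_{j-1}(e\alpha_j)$, monotonicity gives
\[
a_j\ge k_ja_{j-1},\qquad b_j\le b_{j-1}+a_j .
\]
So $a_j$ is nondecreasing and $a_{j+B}\ge2a_j$. Also $a_j\ge1$ as soon as $\alpha_j\le L$. For such $j$,
\[
b_j\le1+\sum_{n<i\le j}a_i\le(2B+1)a_j .
\]
It follows that, for large $j$, the inequality $y_{j-1}>\alpha_{j-1}/2$ holds on a proportion at least $1/(4B+2)$ of $Z$. This inequality implies $y_{j-1}>k_j\alpha_j/2$, and hence $e_j\ge\lfloor k_j/2\rfloor$.
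\end{proof}

Suppose that $S_N\varphi/N$ converges on a set of positive measure. We prove ($*$).

Fix $\eps>0$. There are constants $c,M$ and a set $G$ of positive measure such that $\psi=\varphi-c$ satisfies
\begin{equation}\label{e:good}
|S_N\psi(y)|\le\eps N+M\qquad(y\in G,\ N\ge0).
\end{equation}
By the Lebesgue density theorem, some cylinder $Z$ has $\Leb(Z\setminus G)<\Leb Z/(4B+2)$. Let $D_j$ and $E_j$ be the suprema of the absolute value of the sum of $\psi$ over all $W_j$-segments and over all $R_j$-segments, respectively.

For each large $j$, Lemma~\ref{l:large} provides a point $y\in G$ with $e_j\ge(k_j-1)/2$. Its orbit contains $e_j$ consecutive $W_j$-segments. By \eqref{e:lengths} and \eqref{e:growth}, they end no later than the time
\[
\sum_{i\le j}k_ih_i\le\sum_{i\le j}h_{i+m}\le Ch_{j+m}.
\]
The sums of $\psi$ over any two $W_j$-segments differ by at most $\omega(\alpha_{j-1})h_j$. Applying \eqref{e:good} at both ends of this block of segments, we get
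\[
e_jD_j\le C\eps h_{j+m}+2M+\omega(\alpha_{j-1})h_{j+m}.
\]
Hence $(k_j-1)D_j\le C\eps h_{j+m}$ for all large $j$. Lemma~\ref{l:induction} now gives, for all large $j$,
\begin{align*}
E_j&\le E_{j-1}+(k_j-1)D_j\le E_{j-1}+C\eps h_{j+m},\\
D_{j+m}&\le E_{j-1}+k_jD_j\le D_j+E_{j-1}+C\eps h_{j+m}.
\end{align*}
Summing the first inequality with the help of \eqref{e:growth}, we obtain $E_j\le C\eps h_{j+m}\le C\eps q_j$ for large $j$. Insert this in the second inequality and sum along each residue class modulo $m$. This gives $D_j\le C\eps h_j$ for large $j$.

So for large $n$, the average of $\varphi$ over every segment of level $n$ is within $C\eps$ of $c$. As $C$ does not depend on $\eps$, this proves ($*$) and the first assertion of the theorem. The second follows from the observation after Lemma~\ref{l:limit}. \qed

\section{Proof of Theorem~\ref{t:criterion}}

The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) is Proposition~\ref{p:upper}. In this section, constants may depend on $T$.

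\subsection{Counting itineraries: (i) implies (ii)}

Let $K_j=\max_{i\le j}h_i/H_i$. Since $q_{j-1}\le h_{j+m-1}$, formula \eqref{e:lengths} gives
\[
h_{j+m}\le K_{j+m-1}(H_{j+m}+H_{j+m-1}).
\]
Therefore $K_{j+m}\le K_{j+m-1}(1+H_{j+m-1}/H_{j+m})$. By (i), there is $K$ with $h_j\le KH_j$ for all $j$.

Take integers $N_1,\dots,N_m$ in $[0,n/(mK)]$. Each has a finite mixed radix expansion
\[
N_i=\sum_{j\equiv i\ (\mathrm{mod}\ m)}e_jH_j,\qquad 0\le e_j\le k_j-1 .
\]
Different tuples $(N_i)$ give different sequences $(e_j)$, and always $\sum_je_jh_j\le n$.

Fix $r$ so that all these sequences vanish for $j>r$. To each of them attach the point $y=\sum_{j\le r}e_j\alpha_j+\alpha_r$. Its first digits in \eqref{e:digits} are $e_1,\dots,e_r$. This follows by downward induction, because $y_j\le\alpha_j$ implies $e_j\alpha_j+y_j\le k_j\alpha_j<\alpha_{j-1}$.

Consider two such points, and let $j$ be the first index at which their digits differ, say $e_j<e_j'$. Both itineraries begin with $W_1^{e_1}\cdots W_j^{e_j}$. The second itinerary continues with one more $W_j$, which ends by time $n$. The first orbit has by then arrived in $J_j$. It cannot continue with $W_j$, since the displacement $-\alpha_j$ would take it out of $(0,1]$. So the two itineraries of length $n$ differ, and
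\[
p(n)\ge\big(n/(mK)\big)^m .
\]

\subsection{Nested simplices: (iv) implies (i)}

We use nested simplices of frequency vectors, a device familiar from the work of Keane \cite{Keane} and Veech \cite{Veech} on interval exchanges.

By \eqref{e:words}, the vectors $[R_n],[W_{n+1}],\dots,[W_{n+m}]$ form a basis of $\Z^d$. Let $P_n$ be the simplex with vertices
\[
\rho_n=[R_n]/q_n,\qquad u_j=[W_j]/h_j\quad(n<j\le n+m).
\]
Its $m$-dimensional volume is a fixed multiple of $1/(q_nh_{n+1}\cdots h_{n+m})$. Again by \eqref{e:words}, the $P_n$ decrease. Call their intersection $P$. By Lemma~\ref{l:induction},
\begin{equation}\label{e:height}
\langle u_j,\gamma\rangle=-\frac{\alpha_j}{h_j},\qquad
\langle\rho_n,\gamma\rangle=\frac{\alpha_n-\alpha_{n+m}}{q_n}.
\end{equation}
So $P$ lies in the $(m-1)$-dimensional plane $\{v:\sum v_i=1,\ \langle v,\gamma\rangle=0\}$.

\subsubsection*{Step 1: $\dim P=m-1$}
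Let $\nu$ be ergodic. Decomposing a $\nu$-typical orbit into segments of level $n$, we see that $\fr(\nu)\in P_n$ for every $n$.

Given $\varphi\in C[0,1]$, choose one segment of each type of level $n$. Let $\Lambda_n$ be the linear form whose value on each of our basis vectors is the sum of $\varphi$ over the corresponding segment. The same decomposition gives
\[
\Big|\int\varphi\,d\nu-\Lambda_n(\fr(\nu))\Big|\le\omega(\alpha_n).
\]
Thus any linear relation among the vectors $\fr(\nu)$ also holds among the measures $\nu$. Distinct ergodic measures are linearly independent. By (iv), $P$ therefore contains $m$ linearly independent vectors.

\subsubsection*{Step 2: $k_n\to\infty$}
The map is not uniquely ergodic, so we are in Case B and \eqref{e:growth} holds. Suppose that $k_n$ is bounded along a subsequence. Along it, the three words
\[
R_n=R_{n-1}W_n^{k_n-1},\qquad W_{n+m}=R_{n-1}W_n^{k_n},\qquad W_{n+m-1}=R_{n-1}W_{n-1}
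\]
have length $O(q_{n-1})$. Pass to a further subsequence along which $\rho_{n-1}\to\rho$, and along which $u_{n-1}$, $u_n$ and all vertices of $P_n$ converge. All these limits lie in $P$, and $P$ is the convex hull of the limits of the $m+1$ vertices.

The limit of each of $\rho_n$, $u_{n+m}$, $u_{n+m-1}$ has the form $\theta\rho+(1-\theta)u$ with $0<\theta\le1$ and $u\in P$. If it is an extreme point of $P$, it must equal $\rho$. So $P$ has at most $m-1$ extreme points, contrary to Step 1.

\subsubsection*{Step 3: a volume estimate}
The simplex $P_n$ contains the cone with base $P$ and apex $\rho_n$. By Step 2, $\alpha_{n+m}\le\alpha_n/2$ for large $n$. By Step 1 and \eqref{e:height}, the volume of the cone is then at least a positive constant times $\alpha_n/q_n$. Hence
\begin{equation}\label{e:volume}
\alpha_nh_{n+1}\cdots h_{n+m}\le C .
\end{equation}

Put $\delta_j=q_{j-1}/(k_jh_j)$ and $\eta_j=1/(k_jk_{j+1})$. Then
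\[
h_{j+m}=k_j(1+\delta_j)h_j,\qquad \alpha_{j-1}\le k_j(1+\eta_j)\alpha_j .
\]
The inequality follows from \eqref{e:rec} and $\alpha_{j+m-1}\le\alpha_{j+1}\le\alpha_j/k_{j+1}$. Multiplying these relations over $j\le n$ and using \eqref{e:volume}, we get
\begin{equation}\label{e:compare}
\sum_{j\le n}\log(1+\delta_j)\le C+\sum_{j\le n}\eta_j .
\end{equation}

For large $j$ we have $k_{j-1}\ge2$, so $h_{j+m-1}\le2q_{j-1}$. Therefore
\begin{equation}\label{e:ratio}
\frac1{k_j(1+\delta_j)}=\frac{h_j}{h_{j+m}}\le\frac{h_{j+m-1}}{h_{j+m}}\le2\delta_j .
\end{equation}
This yields $1/k_j\le\min\{1,2\delta_j(1+\delta_j)\}\le C\log(1+\delta_j)$. Since $k_{j+1}\to\infty$, we get $\eta_j\le\frac12\log(1+\delta_j)$ for large $j$. Now \eqref{e:compare} shows that $\sum\delta_j<\infty$.

It follows that $H_j\le h_j\le CH_j$. By \eqref{e:ratio} it also follows that $\sum h_j/h_{j+1}<\infty$. Together these give (i). \qed

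\section{Proof of Theorem~\ref{t:main}}

The upper bound is in Proposition~\ref{p:upper}. For the example, let $m=d-1$ and take the digits $k_j=2^j$.

We first check that a Bruin map with these digits exists. For each $N$, choose any numbers $\alpha_N>\dots>\alpha_{N+m}>0$. Define $\alpha_{N-1},\dots,\alpha_0$ by \eqref{e:rec}, and rescale so that $\alpha_0=1$. By downward induction, $k_j\le\alpha_{j-1}/\alpha_j\le k_j+1$ for $j\le N$. A diagonal limit as $N\to\infty$ is therefore positive and strictly decreasing, and it satisfies \eqref{e:rec} for all $j$.

The product $H_j$ has $\lfloor(j-1)/m\rfloor$ factors $k_{j-tm}$. For each of them, $H_{j+1}$ has the factor $k_{j+1-tm}$, which is twice as large. Hence
\[
H_j/H_{j+1}\le2^{-\lfloor(j-1)/m\rfloor},
\]
and condition (i) of Theorem~\ref{t:criterion} holds. So $p(n)\ge c\,n^{d-1}$ for all $n$, and the map has at least $d-1\ge2$ ergodic measures. By Theorem~\ref{t:dichotomy}, Lebesgue almost every point is historic. \qed

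\end{document}
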